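\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
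\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Large-data stability of dnoidal and finite-gap solutions for the focusing modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\dn$-type solutions of the focusing modified Korteweg-de Vries (mKdV) equation and, more generally, its real finite-gap solutions with simple, purely imaginary branch points. We prove that they are nonlinearly stable, up to a modulation of the phase, under perturbations of arbitrary size. The modulated $L^2$ distance of a solution from the isospectral torus never exceeds a fixed multiple of its initial value. The same constant works on every circle, on the line, and in spatial mean for non-decaying perturbations. Corresponding estimates hold in $H^n$ and give global existence for large localized perturbations. For the elliptic function solutions in this class, the best constant for orbital stability under $P$-subharmonic perturbations is of exact order $P$. The proof uses the angles of real solutions of the Lax pair, one for each gap, as global coordinates on the torus. In these coordinates the deviation from the torus obeys an exact conservation law.
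\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear stability of periodic and quasi-periodic solutions of the focusing modified Korteweg-de Vries equation
\begin{equation}\tag{mKdV}\label{eq:mKdV}
u_t+6u^2u_x+u_{xxx}=0,\qquad u(x,t)\in\R .
\end{equation}
We write the usual spectral parameter as $\lambda=\ii\kappa$. The Lax pair \cite{AKNS} then reads
\begin{equation}\label{eq:Lax}
\begin{gathered}
\Psi_x=\bU\Psi,\qquad \Psi_t=\bV\Psi,\qquad \bU=\kappa\sigma_3+u\bJ,\\
\bV=-(4\kappa^3+2\kappa u^2)\sigma_3-2\kappa u_x\sigma_1-(4\kappa^2u+u_{xx}+2u^3)\bJ,
\end{gathered}
\end{equation}
where
\[
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\bJ=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
The spectral problem is not self-adjoint. For real $\kappa$, however, the system \eqref{eq:Lax} is real, and our argument is built on this fact.

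\subsection{Review of earlier stability results}

Angulo Pava \cite{Angulo} proved that the $\dn$-type solutions of \eqref{eq:mKdV} are orbitally stable under co-periodic perturbations. Subharmonic perturbations, whose period is $P$ times that of the wave, were treated by means of higher conserved quantities for the KdV equation \cite{DK,ND} and the defocusing mKdV equation \cite{DN}.

The starting point of this paper is the work of Ling and Sun \cite{LS1} on the focusing equation. They showed that the $\dn$-type solutions are spectrally stable under all bounded perturbations, and orbitally stable in $H^2$ under $P$-subharmonic perturbations for each fixed $P$. They also studied for which $P$ the $\cn$-type solutions are stable, and in \cite{LS2} they extended the subharmonic analysis to general periodic traveling waves. The modulational and spectral stability of these waves is studied in \cite{BJK,CuiP}: the stable family is the one whose profile equation has four real roots. The nonlinear results in these papers need a perturbation that is small in a Sobolev norm of positive order, with a threshold depending on $P$.

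For localized perturbations the phase has to vary in space. The space-modulated distance was introduced for dissipative systems in \cite{JNRZ}, and Rodrigues \cite{Rodrigues} used it to prove linear stability of KdV cnoidal waves. Bukieda and de Rijk \cite{BdR} recently proved nonlinear modulational stability of those waves under perturbations that are small in $H^2(\R)$. To our knowledge this is the closest result to ours. Their method does not depend on integrability. It rests on the second variation of a conserved energy, and so it is confined to perturbations of small total size.

\subsection{Main results}

Fix $N\ge2$ and $0<e_1<\dots<e_N$, and put
\[
R(\kappa)=\prod_{i=1}^N(\kappa^2-e_i^2),\qquad g=\lfloor N/2\rfloor .
\]
Let $\mathcal M$ be the set of matrices $\bL=a\sigma_3+b\sigma_1+c\bJ$ built from real polynomials
\begin{equation}\label{eq:abc}
\begin{gathered}
a=\kappa^N+a_2\kappa^{N-2}+\cdots,\qquad b=b_2\kappa^{N-2}+b_4\kappa^{N-4}+\cdots,\qquad c=c_1\kappa^{N-1}+c_3\kappa^{N-3}+\cdots,\\
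a^2+b^2-c^2=R .
\end{gathered}
\end{equation}
Let $\cT$ be any connected component of $\mathcal M$, and let $\Phi:\cT\to\R$ be the coefficient $c_1$. We show in Section \ref{sec:torus} that $\cT$ is a flat torus $\R^g/\Lambda$, and that for suitable $\bk,\bw\in\R^g$ with $\bk\neq0$ the functions
\begin{equation}\label{eq:fg}
\phi(x,t)=\Phi(p_0+\bk x+\bw t),\qquad p_0\in\cT,
\end{equation}
solve \eqref{eq:mKdV}. These are the real finite-gap solutions with branch points $\lambda=\pm\ii e_i$. The spectral curve $y^2=R$ has genus $N-1$, and $\phi$ need not be periodic. The case $N=2$, $e_{1,2}=\frac\alpha2(1\mp\sqrt{1-k^2})$, gives the profiles $\pm\alpha\,\dn(\alpha x,k)$.

\begin{definition}\label{def:D}
Let $\X$ be an interval, the line $\R$, or a circle $\T_\ell=\R/\ell\mathbb Z$. For an integer $n\ge0$, the modulated distance of a function $u$ from $\cT$ is
\[
\cD_n(u;\X)=\inf_{p}\Big(\|u-\Phi(p)\|_{H^n(\X)}^2+\|p_x-\bk\|_{H^n(\X)}^2\Big)^{1/2},
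\]
where $p$ ranges over $H^{n+1}_{loc}(\X;\cT)$. We write $\cD=\cD_0$.
\end{definition}

This distance controls the usual one locally. On any interval $I\subset\X$ of length $|I|\ge1$ with left endpoint $x_0$, the phase $p(x)$ differs from $p(x_0)+\bk(x-x_0)$ by at most $|I|^{1/2}\|p_x-\bk\|_{L^2}$. Hence
\begin{equation}\label{eq:window}
\inf_{p_0\in\cT}\|u-\Phi(p_0+\bk\,\cdot)\|_{L^2(I)}\le C|I|\,\cD(u;\X).
\end{equation}

We call a solution \emph{regular} if it is smooth and each of its derivatives is bounded in $x\in\R$, locally uniformly in $t$.

\begin{theorem}\label{thm:L2}
There is a constant $C$, depending only on $\cT$, such that every regular solution $u$ of \eqref{eq:mKdV} has the following properties at all times of its existence.
\begin{itemize}
\item[(a)] If $u$ has period $\ell>0$, then
\[
\cD(u(t);\T_\ell)\le C\,\cD(u(0);\T_\ell).
\]
This estimate extends to all initial data in $L^2(\T_\ell)$.
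\item[(b)] On the line, $\cD(u(t);\R)\le C\,\cD(u(0);\R)$.
\item[(c)] In spatial mean,
\[
\limsup_{z\to\infty}\frac{\cD(u(t);[-z,z])}{\sqrt{2z}}\le C\limsup_{z\to\infty}\frac{\cD(u(0);[-z,z])}{\sqrt{2z}} .
\]
\end{itemize}
\end{theorem}

No smallness is assumed, and $\ell$ need not be related to a period of \eqref{eq:fg}. If $u(0)=\phi(0)+w_0$, the right side of (c) is at most $C\|w_0\|_{L^\infty}$. Thus (c) is a nonlinear counterpart of the spectral stability under bounded perturbations found in \cite{LS1}. The next theorem treats higher norms.

\begin{theorem}\label{thm:Hn}
Let $\phi$ be given by \eqref{eq:fg}, and let $\X=\R$, or $\X=\T_\ell$ with $\ell\bk\in\Lambda$. Let $m\ge2$ be an integer and $w_0\in H^m(\X)$. The solution with $u(0)=\phi(0)+w_0$ is global, $u-\phi\in C(\R;H^m(\X))$, and
\begin{equation}\label{eq:Hn}
\sup_{t\in\R}\cD_n(u(t);\X)\le C_n\|w_0\|_{H^n(\X)},\qquad 0\le n\le m .
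\end{equation}
The constant $C_0$ depends only on $\cT$. For $n\ge1$, $C_n$ depends only on $\cT$, $n$ and an upper bound for $\|w_0\|_{H^n}$.
\end{theorem}

We now specialize to traveling waves $\phi(x-\nu t)$. Their profiles satisfy
\begin{equation}\label{eq:profile}
(\phi')^2=-\phi^4+\nu\phi^2+2\mu_1\phi+\mu_0=-\prod_{i=1}^4(\phi-u_i).
\end{equation}
For a nonconstant profile of minimal period $\ell_1$ and an integer $P\ge1$, put
\[
\dist_n(u)=\inf_{s\in\R}\|u-\phi(\cdot+s)\|_{H^n(\T_{P\ell_1})} .
\]
Let $B_P$ be the least constant such that $\sup_t\dist_0(u(t))\le B_P\dist_0(u(0))$ for all $u(0)\in L^2(\T_{P\ell_1})$.

\begin{theorem}\label{thm:orbital}
Suppose that $u_1,\dots,u_4$ are real and distinct, as they are for every $\dn$-type solution. Then the wave has the form \eqref{eq:fg} with $g=1$, and
\[
C^{-1}P\le B_P\le CP\qquad\text{for all }P\ge1 .
\]
Moreover, if $n\ge2$ and $\dist_n(u(0))\le1$, then $\sup_t\dist_n(u(t))\le C_nP\dist_n(u(0))$. The constants $C$ and $C_n$ do not depend on $P$.
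\end{theorem}

The case $n=2$ contains the orbital stability theorem of \cite{LS1} for $\dn$-type solutions. The condition on the branch points cannot be dropped, since Theorem \ref{thm:L2}(a) fails for $\cn$-type solutions (Remark \ref{rem:cn}). We prove nothing new about those solutions.

The mechanism is easy to display for a $\dn$-type solution. Take $\kappa_1\in(0,e_1)$, and set $y_1=-\sqrt{R(\kappa_1)}$ and $h=e_1^2+e_2^2-2\kappa_1^2$. Let $\theta$ be the angle of a real solution of \eqref{eq:Lax} at $\kappa_1$, so that $u=\theta_x+\kappa_1\sin2\theta$. With $F(\theta)=(\kappa_1^2\sin^22\theta+2y_1\cos2\theta+h)^{1/2}$ we have
\begin{equation}\label{eq:dn-identity}
\big(\theta_x-F(\theta)\big)^2=u^2+2y_1\cos2\theta+h-2\big(F(\theta)+\kappa_1\sin2\theta\big)\theta_x .
\end{equation}
Every term on the right is a conserved density. The left side vanishes identically only when $u$ is a translate of the wave.

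The new points of this paper are as follows.
\begin{itemize}
\item The stability estimate holds at the level of $L^2$, for data of any size and in any genus. It is uniform in the period and covers localized and non-decaying perturbations.
\item The angles of $g$ real wave functions are global coordinates on $\cT$. They attach to every solution $u$ a phase $p$ for which $(u-\Phi(p))^2$ is an exact conserved density.
\item For large data, a fixed $\kappa_1$ may be close to an eigenvalue created by the perturbation, and \eqref{eq:dn-identity} then gives a poor bound. Using subharmonicity of the Lyapunov exponent, we show that a good spectral parameter exists in every gap.
\end{itemize}

Several ingredients have a history. Transformations of Miura or B\"acklund type were used for the $L^2$ stability of solitons in \cite{MV,AMV,MP}. The equation for $\theta$ is the classical Riccati form of the Lax pair \cite{WSK}, and completing a square as in \eqref{eq:dn-identity} is Bogomolny's device \cite{Bog}. Square-summable distances to an isospectral torus occur in the sum rules for self-adjoint operators \cite{DKS}. The function $f$ of Section \ref{sec:selection} is a relative of the renormalized determinants in \cite{KVZ,KT}.

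\subsection{Outline of the paper}

Section \ref{sec:torus} constructs the angle coordinates, and Section \ref{sec:conserved} derives the conservation laws. Section \ref{sec:selection} selects the spectral parameters. Theorems \ref{thm:L2} and \ref{thm:Hn} are proved in Section \ref{sec:nonlinear}, and Theorem \ref{thm:orbital} in Section \ref{sec:orbital}. Two standard computations are given in the appendices.

\section{Finite-gap solutions and their angle coordinates}\label{sec:torus}

For trace-free $2\times2$ matrices we put $\langle\bA,\bB\rangle=\frac12\tr(\bA\bB)$. On real matrices this is a Lorentzian form, with $\langle\bL,\bL\rangle=a^2+b^2-c^2$. On $\mathcal M$ we have $\bL^2=R\,\mathbb I$.

The set $E=\{\kappa\in\R:R(\kappa)\le0\}$ consists of $N$ disjoint closed intervals, which we call bands. Let $y(\kappa)$ be the branch of $\sqrt R$ on $\mathbb C\setminus E$ with $y\sim\kappa^N$ at infinity. It is real and nonzero on $\R\setminus E$. Setting $e_0=0$, we fix once and for all compact intervals of positive length
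\[
I_j\subset(e_{N-2j},e_{N-2j+1}),\qquad j=1,\dots,g .
\]
If $\kappa_j\in I_j$, then each of the $N-1$ gaps between consecutive bands contains at least one of the points $\pm\kappa_j$.

For $\kappa\in\R\setminus E$ and $p=\bL\in\mathcal M$, let $\Theta(p;\kappa)\in\R/\pi\mathbb Z$ be the angle for which $(\cos\Theta,-\sin\Theta)^\top$ is an eigenvector of $\bL(\kappa)$ with eigenvalue $y(\kappa)$. Equivalently,
\begin{equation}\label{eq:angle}
a=y\cos2\Theta+c\sin2\Theta,\qquad b=c\cos2\Theta-y\sin2\Theta .
\end{equation}
Let $\mathcal V$ be the real vector space of differences of two matrices having the shape in the first line of \eqref{eq:abc}. Its dimension is $N+g$.

\begin{lemma}\label{lem:rigid}
Let $\bB\in\mathcal V$ and $Q=\langle\bB,\bB\rangle$. Suppose that $Q(\kappa_j)=0$ at points $\kappa_j\in I_j$, $j=1,\dots,g$. Suppose also that $Q(\kappa)>0$ at every interior point of $E$ where $\bB(\kappa)\ne0$. Then $\bB=0$.
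\end{lemma}

\begin{proof}
The polynomial $Q$ is even and has degree at most $2N-2$. Only the $\bJ$-component of $\bB$ contributes to its coefficient of $\kappa^{2N-2}$, which is therefore nonpositive.

Assume $\bB\neq0$. Then $Q>0$ on the bands, except at finitely many points. In the closure of each of the $N-1$ gaps, $Q$ has a zero, and it is positive on both sides. It thus has at least two zeros there, counted with multiplicity. So $Q$ has degree exactly $2N-2$ and no zero to the right of the last gap. Since $Q>0$ inside the last band, its leading coefficient is positive. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:coord}
The set $\mathcal M$ is a nonempty compact manifold of dimension $g$. For each component $\cT$ and any $\kappa_j\in I_j$, the map
\[
\boldsymbol\Theta:\cT\to(\R/\pi\mathbb Z)^g,\qquad \boldsymbol\Theta(p)=\big(\Theta(p;\kappa_1),\dots,\Theta(p;\kappa_g)\big),
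\]
is a diffeomorphism. All derivatives of $\boldsymbol\Theta$ and $\boldsymbol\Theta^{-1}$ are bounded uniformly in $\kappa_j\in I_j$.
\end{prop}

\begin{proof}
The choice $b=0$, $a\pm c=\prod_i(\kappa\pm e_i)$ gives a point of $\mathcal M$. For $\kappa\in\ii\R$, parity turns the constraint into $|a|^2+|b|^2+|c|^2=|R|$. Hence $\mathcal M$ is compact.

Fix $\bL\in\mathcal M$ and let $\mathcal K=\{\bB\in\mathcal V:\langle\bL,\bB\rangle\equiv0\}$. Suppose that $\bB\in\mathcal K$ and that, for each $j$, the matrix $\bB(\kappa_j)$ preserves the $y(\kappa_j)$-eigenline of $\bL(\kappa_j)$. The two matrices are then triangular in a common basis. From $\langle\bL,\bB\rangle=0$ and $y(\kappa_j)\neq0$ we see that $\bB(\kappa_j)$ is nilpotent, so $Q(\kappa_j)=0$. Inside the bands $\langle\bL,\bL\rangle<0$, so the form is positive definite on the orthogonal complement of $\bL(\kappa)$. Lemma \ref{lem:rigid} gives $\bB=0$.

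We imposed $g$ linear conditions on $\bB$, so $\dim\mathcal K\le g$. Therefore $\bB\mapsto\langle\bL,\bB\rangle$ maps $\mathcal V$ onto the $N$-dimensional space of even polynomials of degree at most $2N-2$. Thus $\mathcal M$ is a $g$-dimensional manifold with tangent space $\mathcal K$. If $\dd\boldsymbol\Theta(\bB)=0$, differentiating the eigenvector equation shows that $\bB(\kappa_j)$ annihilates the eigenline, and so $\bB=0$. Hence $\boldsymbol\Theta$ is a local diffeomorphism. It is onto because $\cT$ is compact.

To prove injectivity, let $\bL,\tilde\bL\in\cT$ have the same image and put $\bB=\bL-\tilde\bL$. Each $\bB(\kappa_j)$ has a kernel, so $Q(\kappa_j)=0$. At an interior point of a band, $c^2=a^2+b^2+|R|>0$. As $\cT$ is connected, $c$ and $\tilde c$ have the same sign there. By the Cauchy-Schwarz inequality,
\[
c\tilde c=\big(a^2+b^2+|R|\big)^{1/2}\big(\tilde a^2+\tilde b^2+|R|\big)^{1/2}\ge a\tilde a+b\tilde b+|R|,
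\]
with equality only if $\bL(\kappa)=\tilde\bL(\kappa)$. Since $Q=2(c\tilde c-a\tilde a-b\tilde b-|R|)$ at this point, Lemma \ref{lem:rigid} gives $\bL=\tilde\bL$. The uniform bounds follow from compactness of $\cT\times\prod_jI_j$.
\end{proof}

The next statement is classical in substance \cite{BBEIM}. We prove it in Appendix \ref{app:flows}.

\begin{prop}\label{prop:flows}
Each component $\cT$ can be identified with a torus $\R^g/\Lambda$. There are $\bk\ne0$ and $\bw$ in $\R^g$ such that $\bL=p_0+\bk x+\bw t$ satisfies $\bL_x=[\bU,\bL]$ and $\bL_t=[\bV,\bL]$, where $\bU,\bV$ are formed with the function \eqref{eq:fg}. This function solves \eqref{eq:mKdV}.
\end{prop}

Consequently, the Lax pair of \eqref{eq:fg} transports the eigenlines of $\bL$.

\section{Conservation laws relative to the torus}\label{sec:conserved}

Fix $\kappa_j\in I_j$. All objects in this section depend smoothly on these points, so all bounds are uniform in them.

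Let $u$ be a regular solution, and let $\Psi_j=\rho_j(\cos\theta_j,-\sin\theta_j)^\top$ be a nonzero real solution of \eqref{eq:Lax} at $\kappa_j$. Then
\begin{equation}\label{eq:theta}
\theta_{j,x}=u-\kappa_j\sin2\theta_j,\qquad (\log\rho_j)_x=\kappa_j\cos2\theta_j,
\end{equation}
while $\theta_{j,t}$ and $(\log\rho_j)_t$ are polynomials in $u,u_x,u_{xx},\cos2\theta_j,\sin2\theta_j$. We define the phase and the remainder by
\begin{equation}\label{eq:pr}
p=\boldsymbol\Theta^{-1}(\theta_1,\dots,\theta_g),\qquad r=u-\Phi(p).
\end{equation}
Let $\partial_\bk$ be the derivative on $\cT$ along $\bk$, and let $Y$ be the vector field $\sum_j\partial/\partial\theta_j$ in the coordinates $\boldsymbol\Theta$. Proposition \ref{prop:flows} gives
\begin{equation}\label{eq:Theta-k}
\partial_\bk\Theta(\cdot\,;\kappa)=\Phi-\kappa\sin2\Theta(\cdot\,;\kappa).
\end{equation}
Comparing this with \eqref{eq:theta}, we obtain
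\begin{equation}\label{eq:px}
p_x=\bk+rY(p).
\end{equation}
So the single function $r$ controls both terms in Definition \ref{def:D}.

Let $\mathcal R$ be the algebra of polynomials in $r,r_x,r_{xx},\dots$ with coefficients in $C^\infty(\cT)$. The Lax pair and \eqref{eq:mKdV} define commuting total derivatives $D_x,D_t$ on $\mathcal R$. Let $\cI$ be the ideal generated by $r,r_x,\dots$. It consists of the elements that vanish on all the solutions \eqref{eq:fg} with $p=p_0+\bk x+\bw t$. Hence $\cI$ and $\cI^2$ are invariant under $D_x$ and $D_t$. We give $\partial_x^ir$ the weight $i+1$ and functions of $p$ the weight $0$. By \eqref{eq:px}, $D_x$ raises the weight by at most one.

An element $\varrho\in\mathcal R$ is a \emph{conserved density} if $D_t\varrho+D_x\cF=0$ for some flux $\cF\in\mathcal R$. Constants, total $x$-derivatives and $u$ are conserved densities, and so is $\cos2\theta_j$ by \eqref{eq:theta}. If $\omega$ is a closed one-form on $\cT$, then $\omega(p_x)$ is a conserved density with flux $-\omega(p_t)$.

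We also need the classical densities \cite{AKNS,WSK}. Let $\vartheta=\sum_{m\ge1}\vartheta_m(u)\kappa^{-m}$ be the unique formal solution of $\vartheta_x=u-\kappa\sin2\vartheta$. Then the coefficients in
\[
\kappa\cos2\vartheta=\kappa+\sum_{m\ge1}h_m(u)\kappa^{-m}
\]
are conserved densities. If $\partial_x^iu$ is counted with weight $i+1$, then $\vartheta_m$ and $h_m$ are homogeneous of weights $m$ and $m+1$. The linear part of $\vartheta$ is $(2\kappa+\partial_x)^{-1}u$. Therefore, modulo total derivatives,
\begin{equation}\label{eq:classical}
(-1)^{n+1}2^{2n+1}h_{2n+1}(u)=(\partial_x^nu)^2+\text{terms of degree at least four}.
\end{equation}

\begin{prop}\label{prop:densities}
There are conserved densities $\varrho_n\in\cI^2$, $n\ge0$, with fluxes $\cF_n\in\cI^2$, such that $\varrho_0=r^2$ and
\[
\varrho_n-(-1)^{n+1}2^{2n+1}h_{2n+1}(r)
\]
is a sum of monomials of degree at least two and weight at most $2n+1$.
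\end{prop}

\begin{proof}
\emph{Step 1: a closed form.} Let $\mathcal P$ be the space of polynomials of degree at most $N-1$ with the parity of $N-1$. An element of $\mathcal P$ can be prescribed freely, and is determined, by its values at $\kappa_1,\dots,\kappa_g$ and, when $N$ is odd, at $0$.

We differentiate \eqref{eq:angle} on $\cT$ at fixed $\kappa$. This gives $\dd a=\sin2\Theta\,\dd c+2b\,\dd\Theta$ and $\dd b=\cos2\Theta\,\dd c-2a\,\dd\Theta$. Since $c=a\sin2\Theta+b\cos2\Theta$, it follows that
\begin{equation}\label{eq:two-form}
\dd c\wedge\dd\Theta=\varpi(\kappa):=\frac{a\,\dd b\wedge\dd c+b\,\dd c\wedge\dd a+c\,\dd a\wedge\dd b}{2R}.
\end{equation}
On tangent vectors $\bB_1,\bB_2$, the numerator is the determinant of the three vectors $\bL,\bB_1,\bB_2$. At a root of $R$ all three are orthogonal to $\bL$, and $\bL\ne0$ because the root is simple. So the determinant vanishes there. Hence $\varpi$ is a polynomial in $\kappa$, of degree at most $N-3$ and with the parity of $N-1$. Also $\varpi(0)=0$. For even $N$ this holds by parity, and for odd $N$ it holds because $a(0)=b(0)=0$ on $\cT$.

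Let $\omega(\kappa)$ be the $\mathcal P$-valued one-form on $\cT$ with $\omega(\kappa_j)=c(\kappa_j)\,\dd\theta_j$ and $\omega(0)=0$. By \eqref{eq:two-form}, the $\mathcal P$-valued forms $\dd\omega$ and $\varpi$ agree at $0,\kappa_1,\dots,\kappa_g$, and so they are equal. Thus $c\,\dd\Theta-\omega$ is closed for every $\kappa\in\R\setminus E$.

\emph{Step 2: a polynomial of conserved densities.} Put
\[
Z(\kappa)=\kappa a-uc+\omega(p_x),
\]
with $a,c$ evaluated at $p$. As a function of $\kappa$, $Z-\kappa^{N+1}$ lies in $\mathcal P$. By \eqref{eq:angle} and \eqref{eq:theta},
\[
Z(\kappa_j)=\kappa_jy(\kappa_j)\cos2\theta_j,\qquad Z(0)=-c(0)u .
\]
Here $c(0)$ is constant on $\cT$: it is zero for even $N$, and $c(0)^2=-R(0)$ for odd $N$. By interpolation, every coefficient of $Z$ is a conserved density.

\emph{Step 3: the generating series.} Expand $\Theta=\Theta(p;\kappa)=\mathcal O(\kappa^{-1})$ at $\kappa=+\infty$, and put $\delta=\vartheta-\Theta=\sum_{m\ge1}\delta_m\kappa^{-m}$. By \eqref{eq:Theta-k}, the series $\vartheta$ and $\Theta$ satisfy the same recursion modulo $\cI$. So $\delta_m\in\cI$, and $\delta_1=r/2$. Define a series $\varrho$ by
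\[
y\varrho=y\kappa\cos2\vartheta-Z-(c\,\dd\Theta-\omega)(p_x)-D_x(c\delta).
\]
By Steps 1 and 2, all coefficients of $\varrho$ are conserved densities. Using $D_x\vartheta=u-\kappa\sin2\vartheta$, we find
\[
y\varrho=\kappa\,(y\cos2\vartheta+c\sin2\vartheta-a)-\delta\,D_xc .
\]
By \eqref{eq:angle}, $y\cos2\vartheta+c\sin2\vartheta=a\cos2\delta+b\sin2\delta$. By \eqref{eq:px} and Proposition \ref{prop:flows}, $D_xc=2\kappa b+r\,Yc$. Therefore
\begin{equation}\label{eq:rho}
\varrho=\kappa\frac ay(\cos2\delta-1)+\kappa\frac by(\sin2\delta-2\delta)-r\delta\,\frac{Yc}{y}.
\end{equation}
The coefficients of this series lie in $\cI^2$. We have $a/y=1+\mathcal O(\kappa^{-2})$, $b/y=\mathcal O(\kappa^{-2})$ and $Yc/y=\mathcal O(\kappa^{-1})$. Moreover, $\delta_m-\vartheta_m(r)$ has weight at most $m-1$. So the coefficient of $\kappa^{-m}$ in \eqref{eq:rho} is $h_m(r)$ plus terms of weight at most $m$. For $m=1$ it is exactly $-r^2/2$. We take $\varrho_n$ to be $(-1)^{n+1}2^{2n+1}$ times the coefficient of $\kappa^{-2n-1}$.

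\emph{Step 4: the flux.} Let $\cF$ be a flux of $\varrho_n$, and write $\cF\equiv F_*+\sum_{i=0}^kF_i\,\partial_x^ir$ modulo $\cI^2$, with $F_*,F_i\in C^\infty(\cT)$. Since $D_x\cF=-D_t\varrho_n\in\cI^2$,
\[
\partial_\bk F_*+r\,YF_*+\sum_{i=0}^k\big(\partial_\bk F_i\;\partial_x^ir+F_i\,\partial_x^{i+1}r\big)=0 .
\]
Starting from the highest derivative, we get $F_k=\dots=F_0=0$, and then $YF_*=\partial_\bk F_*=0$. Thus $D_xF_*=0$, and $\cF_n=\cF-F_*$ is a flux in $\cI^2$.
\end{proof}

\section{Spectral analysis of the perturbed Lax operator}\label{sec:selection}

We must now choose the points $\kappa_j$ and the initial angles so that $r$ is not larger than the initial distance. In this section $u$ is a bounded real function of $x$ alone, and $q\in H^1_{loc}(\X;\cT)$ is a trial phase. We set
\[
v=\big(|u-\Phi(q)|^2+|q_x-\bk|^2\big)^{1/2},\qquad \cE=\int_\X v^2\,\dd x .
\]

\begin{prop}\label{prop:select}
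There are $\epsilon_0,C>0$, depending only on $\cT$, with the following property. Assume $\cE<\infty$ and, if $\X=\T_\ell$, assume $\cE\le\epsilon_0\ell$. Then for each $j$ there are $\kappa_j\in I_j$ and a solution $\theta_j:\X\to\R/\pi\mathbb Z$ of $\theta_{j,x}=u-\kappa_j\sin2\theta_j$ such that
\[
\int_\X\sin^2\big(\theta_j-\Theta(q;\kappa_j)\big)\,\dd x\le C\cE .
\]
\end{prop}

We use standard facts on subharmonic functions, all found in \cite{Ransford}. In particular, the maximum principle for a function that is bounded above allows finitely many exceptional boundary points. Also, the logarithm of the spectral radius of a holomorphic matrix is subharmonic.

\subsection{Hyperbolicity of the background}

For $\kappa\in\mathbb C\setminus E$ put $\bS=\bL/y$ and $\Pi_\pm=\frac12(\mathbb I\pm\bS)$. Let $\be_\pm$ be unit vectors in the ranges of these projections, and put
\[
m_\pm(p,\kappa)=\Re(\kappa)\,\be_\pm^\dagger\sigma_3\be_\pm .
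\]
Every nonzero solution of $\Psi_x=\bU\Psi$ satisfies
\begin{equation}\label{eq:growth}
(\log|\Psi|)_x=\Re(\kappa)\,\Psi^\dagger\sigma_3\Psi/|\Psi|^2 .
\end{equation}
Since $\bS\to\sigma_3$ as $\kappa\to\infty$, we can fix $K>e_N$ such that $\pm\be_\pm^\dagger\sigma_3\be_\pm\ge\frac12$ for $|\kappa|\ge K$. Let $\Omega=\{\Re(\kappa)>0\}\setminus E$. This set is connected.

\begin{lemma}\label{lem:hyp}
For each compact subset of $\Omega$ there are $\gamma>0$ and a function $\chi(p,\kappa)$, bounded together with its gradient in $p$, such that on this subset
\begin{equation}\label{eq:hyp}
m_+-m_-+\partial_\bk\chi\ge\gamma .
\end{equation}
On the semicircle $|\kappa|=K$, $\Re(\kappa)>0$, the inequality holds with $\chi=0$ and $\gamma=\Re(\kappa)$.
\end{lemma}

\begin{proof}
The last claim follows from the choice of $K$. Let $\bM_\tau(p,\kappa)$ be the transfer matrix over $[0,\tau]$ of the potential $\Phi(p+\bk x)$. It satisfies $\bM_\tau\bL(p)=\bL(p+\bk\tau)\bM_\tau$. Hence the quantities
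\[
\beta_\tau(\kappa)=\max_p\log\|\bM_\tau\Pi_-(p)\|,\qquad \bar\beta_\tau(\kappa)=\max_p\log\|\bM_\tau\|
\]
are subadditive in $\tau$. The function $\beta=\lim\beta_\tau/\tau$ is the decreasing limit of the continuous subharmonic functions $2^{-n}\beta_{2^n}$, so it is subharmonic on $\Omega$. The function $\bar\beta=\inf\bar\beta_\tau/\tau$ is upper semicontinuous on $\mathbb C$. By \eqref{eq:growth}, we have $-\Re(\kappa)\le\beta\le\bar\beta\le\Re(\kappa)$ on $\Omega$, and $\beta\le-\Re(\kappa)/2$ for $|\kappa|\ge K$.

Inside a band, the real symmetric matrix $\bJ\bL$ has determinant $-R>0$. The definite quadratic form $\Psi^\top\bJ\bL\Psi$ is constant along solutions. So $\bM_\tau$ is bounded there, and $\bar\beta=0$. It follows that $\limsup\beta\le0$ at infinity and at every boundary point of $\Omega$, except possibly at the points $e_i$. By the maximum principle and its strong form, $\beta<0$ on $\Omega$.

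By compactness and monotone convergence, $\beta_{2^n}\to-\infty$ uniformly on the given subset. Since $\det\bM_\tau=1$, we also have $|\bM_\tau\be_+||\bM_\tau\be_-|\ge|\det(\be_+,\be_-)|$, which is bounded below. Therefore, for one sufficiently large $\tau$ and all $p$,
\[
\int_0^\tau(m_+-m_-)(p+\bk x,\kappa)\,\dd x=\log\frac{|\bM_\tau\be_+|}{|\bM_\tau\be_-|}\ge1 .
\]
Then \eqref{eq:hyp} holds with $\gamma=1/\tau$ and $\chi=\tau^{-1}\int_0^\tau(\tau-x)(m_+-m_-)(p+\bk x,\kappa)\,\dd x$.
\end{proof}

\subsection{The relative Lyapunov exponent}

In this subsection $\X=\T_\ell$, and $\bS,\Pi_\pm,\be_\pm$ are evaluated at $q(x)$. Following the idea of adiabatic transport \cite{Kato}, we split $\bU=\bU_0+\bW$ with
\[
\bU_0=\langle\bU,\bS\rangle\bS+\tfrac12\bS_x\bS,\qquad \bW=\tfrac12\bS\big(\bS_x-[\bU,\bS]\big).
\]
From $\bS^2=\mathbb I$ we get
\begin{equation}\label{eq:split}
\bS_x=[\bU_0,\bS],\qquad \bW\bS=-\bS\bW,\qquad \tr\bU_0=0 .
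\end{equation}
By Proposition \ref{prop:flows}, $\bS_x-[\bU,\bS]=\dd\bS(q_x-\bk)-(u-\Phi(q))[\bJ,\bS]$. Hence $\|\bW\|\le Cv$ for $\kappa$ in any compact subset of $\mathbb C\setminus E$.

Let $\Gamma(\kappa)$ be the logarithm of the spectral radius of the monodromy matrix of $\bU$. It is continuous and subharmonic, and $0\le\Gamma\le\ell|\Re(\kappa)|$ by \eqref{eq:growth}. By \eqref{eq:split}, the monodromy matrix of $\bU_0$ preserves the range of $\Pi_+$. Let $\Gamma_0(\kappa)$ be the logarithm of the modulus of its eigenvalue on that line. This eigenvalue is holomorphic and nonzero, so $\Gamma_0$ is harmonic on $\mathbb C\setminus E$. With $d_\pm=\Re(\be_\pm^\dagger\bU_0\be_\pm)$ we have
\begin{equation}\label{eq:dpm}
\int_0^\ell d_\pm\,\dd x=\pm\Gamma_0,\qquad |d_\pm-m_\pm(q,\kappa)|\le Cv .
\end{equation}
We study the subharmonic function
\[
f=\Gamma-\Gamma_0 .
\]

\begin{lemma}\label{lem:upper}
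Let $\kappa$ belong to a fixed compact subset of $\Omega$ or to the semicircle of Lemma \ref{lem:hyp}, and let $\gamma$ be as in that lemma. Let $\Psi$ be a Floquet solution of $\Psi_x=\bU\Psi$ whose multiplier has modulus $\ee^{\Gamma}$. Then
\begin{equation}\label{eq:upper}
f(\kappa)+\frac\gamma C\int_0^\ell\frac{|\Pi_-\Psi|^2}{|\Psi|^2}\,\dd x\le\frac C\gamma\,\cE ,
\end{equation}
where $C$ is independent of $u,q,\ell$ and $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the components $\Psi_\pm=\Pi_\pm\Psi$ satisfy $\Psi_{\pm,x}=\bU_0\Psi_\pm+\bW\Psi_\mp$. Put
\[
\mathcal N=|\Psi_+|^2+\ee^{-2\chi(q)}|\Psi_-|^2,\qquad s=\ee^{-\chi(q)}|\Psi_-|\,\mathcal N^{-1/2}\in[0,1].
\]
Then $\mathcal N$ is comparable to $|\Psi|^2$. Using \eqref{eq:hyp}, \eqref{eq:dpm} and $|\chi(q)_x-\partial_\bk\chi|\le Cv$, we obtain
\[
\tfrac12(\log\mathcal N)_x\le d_++\big(d_--d_+-\chi(q)_x\big)s^2+Cvs\le d_+-\gamma s^2+Cvs\le d_+-\frac\gamma2s^2+\frac C\gamma v^2 .
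\]
Integrate over one period and use $\mathcal N(\ell)=\ee^{2\Gamma}\mathcal N(0)$.
\end{proof}

Inequality \eqref{eq:upper} bounds $f$ from above. It also controls the direction of $\Psi$ wherever $f$ is bounded from below. We now find such points.

\begin{lemma}\label{lem:lower}
Each $I_j$ contains a point $\kappa_j$ with $f(\kappa_j)\ge-C\cE$, where $C$ depends only on $\cT$.
\end{lemma}

\begin{proof}
\emph{Step 1: behavior at infinity.} The error terms in this step may depend on $u,q,\ell$. From \eqref{eq:abc} we get $a/y=1+\Phi^2/(2\kappa^2)+\mathcal O(\kappa^{-4})$ and $\bS=\sigma_3+\Phi\bJ/\kappa+\mathcal O(\kappa^{-2})$. Hence
\[
\langle\bU,\bS\rangle=\frac{\kappa a-uc}{y}=\kappa+\frac{\Phi^2-2u\Phi}{2\kappa}+\mathcal O(\kappa^{-3}).
\]
The leading term $\kappa^{-1}\Phi(q)_x\bJ\sigma_3$ of $\bS_x\bS$ has mean zero. So the monodromy matrix of $\frac12\bS_x\bS$ is $\mathbb I+\mathcal O(\kappa^{-2})$. As $\bS$ is the identity on the range of $\Pi_+$,
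\begin{equation}\label{eq:Gamma0}
\Gamma_0=\Re\Big(\ell\kappa+\frac1{2\kappa}\int_0^\ell\big(\Phi(q)^2-2u\Phi(q)\big)\dd x\Big)+\mathcal O(|\kappa|^{-2}).
\end{equation}
In particular, $\limsup f\le0$ as $\kappa\to\infty$ in the right half-plane.

For real $\kappa>\|u\|_{L^\infty}$, the interval $|\theta|\le\frac12\arcsin(\|u\|_{L^\infty}/\kappa)$ is forward invariant under $\theta_x=u-\kappa\sin2\theta$. It therefore contains a periodic solution. Squaring $u=\theta_x+\kappa\sin2\theta$ and integrating gives $\kappa^2\int\sin^22\theta\le\int u^2$. Hence
\[
\Gamma\ge\kappa\int_0^\ell\cos2\theta\,\dd x\ge\ell\kappa-\frac{1+o(1)}{2\kappa}\int_0^\ell u^2\,\dd x .
\]
Together with \eqref{eq:Gamma0}, this yields
\begin{equation}\label{eq:infinity}
\liminf_{\kappa\to+\infty}\kappa f(\kappa)\ge-\frac12\int_0^\ell(u-\Phi(q))^2\,\dd x\ge-\frac\cE2 .
\end{equation}

\emph{Step 2: a point on the semicircle.} For $\kappa\in\ii\R\setminus\{0\}$ the matrix $\bS$ is Hermitian. So $\bU$ and $\bU_0$ are skew-Hermitian, and $f=0$. Let $H$ be the bounded harmonic function on $\{|\kappa|>K,\ \Re(\kappa)>0\}$ with the same boundary values as $f$. It vanishes at infinity, and $f\le H$ by the maximum principle. Separation of variables gives
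\[
\lim_{\kappa\to+\infty}\kappa H(\kappa)=\frac{2K}\pi\int_{-\pi/2}^{\pi/2}f(K\ee^{\ii\varphi})\cos\varphi\,\dd\varphi .
\]
By \eqref{eq:infinity}, the integral is at least $-C\cE$. By Lemma \ref{lem:upper} with $\gamma=K\cos\varphi$, its integrand is at most $C\cE$. So the integral over $|\varphi|\le\pi/4$ is also at least $-C\cE$. Thus the arc $\mathcal C=\{K\ee^{\ii\varphi}:|\varphi|\le\pi/4\}$ contains a point $\kappa_*$ with $f(\kappa_*)\ge-C\cE$.

\emph{Step 3: passage to the gaps.} Fix a smoothly bounded domain $O$, with compact closure in $\Omega$, that contains $\mathcal C$ and all the $I_j$. By Lemma \ref{lem:upper} there is a constant $C_1$ such that the superharmonic function $G=C_1\cE-f$ is nonnegative on $\overline O$. Let $H_j$ be harmonic on the connected set $O\setminus I_j$, with boundary values $1$ on $I_j$ and $0$ on $\partial O$. The minimum principle gives $G\ge H_j\min_{I_j}G$. Hence
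\[
\min_{I_j}G\le\frac{G(\kappa_*)}{\min_{\mathcal C}H_j}\le C\cE ,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:select}]
First let $\X=\T_\ell$, and take $\kappa_j$ from Lemma \ref{lem:lower}. By \eqref{eq:hyp} and \eqref{eq:dpm}, $2\Gamma_0(\kappa_j)\ge\gamma\ell-C\sqrt{\ell\cE}$. Hence $\Gamma(\kappa_j)\ge\Gamma_0(\kappa_j)-C\cE>0$ if $\epsilon_0$ is small. The real monodromy matrix is then hyperbolic. So the solution $\Psi$ in Lemma \ref{lem:upper} can be taken real, and its angle $\theta_j$ is periodic modulo $\pi$. We have
\[
|\sin(\theta_j-\Theta(q;\kappa_j))|=\frac{|\det(\Psi,\be_+)|}{|\Psi|}\le\frac{|\Pi_-\Psi|}{|\Psi|},
\]
and \eqref{eq:upper} gives the claim.

Next let $\X=[x_0,x_1]$. Continue $q$ on $[x_1,x_1+z]$ by a straight path that ends at $q(x_0)$ and has $|q_x-\bk|\le C/z$. Put $u=\Phi(q)$ there. This gives periodic data whose cost is at most $\cE+C/z$, and the periodic case applies for large $z$. Let $z\to\infty$ along a sequence for which $\kappa_j$ and $\theta_j(x_0)$ converge. Continuous dependence for the equation of $\theta_j$ gives the claim.

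Finally, for $\X=\R$, apply this result on $[-z,z]$, pass to a limit in the same way, and use Fatou's lemma.
\end{proof}

\section{Nonlinear stability analysis}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $\X$ be $\T_\ell$, $\R$ or $[-z,z]$. Let $q$ be any trial phase for $u(0)$ with finite cost $\cE$.

Suppose first that $\X=\T_\ell$ and $\cE>\epsilon_0\ell$. A constant phase and the conservation of $\int u^2$ give
\[
\cD(u(t);\T_\ell)^2\le2\|u(0)\|_{L^2}^2+C\ell\le4\cE+C\ell\le C\cE .
\]

In all other cases, take $\kappa_j$ and $\theta_j(\cdot,0)$ from Proposition \ref{prop:select}. Continue the angles to all $(x,t)$ by the Lax pair, and define $p,r$ by \eqref{eq:pr}. Write $\mathsf d$ for the distance on $\cT$. Since $\boldsymbol\Theta^{-1}$ is uniformly Lipschitz,
\begin{equation}\label{eq:initial}
\int_\X\mathsf d\big(p(x,0),q(x)\big)^2\dd x\le C\cE,\qquad\text{and hence}\qquad\int_\X r(x,0)^2\dd x\le C\cE .
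\end{equation}
On the other hand, \eqref{eq:px} gives
\begin{equation}\label{eq:final}
\cD(u(t);\X)^2\le C\int_\X r(x,t)^2\dd x .
\end{equation}
By Proposition \ref{prop:densities}, $(r^2)_t+(\cF_0)_x=0$.

(a) The function $\Psi_j(x+\ell,t)$ solves the same Lax pair as $\Psi_j(x,t)$, and the two are proportional at $t=0$. So they are proportional at all times, and $p$ stays periodic. Hence $\int_0^\ell r^2$ is constant. Combining \eqref{eq:initial} with \eqref{eq:final} and taking the infimum over $q$ proves the estimate.

Forlano \cite{Forlano} proved that the real focusing mKdV equation is globally well-posed in $L^2$ on the circle, in the sense that the flow of smooth data extends continuously to $L^2$. As $\cD(\cdot\,;\T_\ell)$ is Lipschitz on $L^2$, the estimate extends as well.

(c) The flux $\cF_0$ is a polynomial in derivatives of $u$ with uniformly bounded coefficients. Therefore
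\begin{equation}\label{eq:boundary}
\int_{-z}^zr(x,t)^2\dd x\le\int_{-z}^zr(x,0)^2\dd x+C(u,t),
\end{equation}
where $C(u,t)$ does not depend on $z$, $\kappa_j$ or $\theta_j$. Thus $\cD(u(t);[-z,z])^2\le C\cD(u(0);[-z,z])^2+C(u,t)$. Divide by $2z$ and let $z\to\infty$.

(b) For $\X=\R$, inequality \eqref{eq:boundary} shows that $r(t)\in L^2(\R)$ at every time. All $x$-derivatives of $r(t)$ are bounded. So $r(t)$ tends to zero as $|x|\to\infty$, and by interpolation its derivatives do too. Since $\cF_0\in\cI^2$, the flux tends to zero at infinity, boundedly on compact time intervals. By dominated convergence, $\int_\R r^2$ is constant. We conclude as in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hn}]
The condition $\ell\bk\in\Lambda$ bounds $\ell$ from below by some $\ell_0>0$. So the Sobolev constants used here do not depend on $\X$. The perturbation $w=u-\phi$ solves
\[
w_t+w_{xxx}+(6\phi^2w+6\phi w^2+2w^3)_x=0 .
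\]
This equation is locally well-posed in $H^m(\X)$, $m\ge2$. This is classical on the circle; on the line it is contained in \cite{Palacios}, which treats $H^s$, $s>\frac12$, over smooth bounded backgrounds. The usual energy estimate reads
\begin{equation}\label{eq:energy}
\Big|\frac{\dd}{\dd t}\|w\|_{H^m}^2\Big|\le C_m\big(1+\|w\|_{W^{1,\infty}}\big)^2\|w\|_{H^m}^2 .
\end{equation}
We first take $w_0\in H^\infty$. Then $u$ is regular, and we prove \eqref{eq:Hn} on its interval of existence.

Suppose that $\X=\T_\ell$ and $\|w_0\|_{L^2}^2>\epsilon_0\ell$. Then $\|\phi(t)\|_{H^n}\le C\|w_0\|_{L^2}$. The classical conservation laws \eqref{eq:classical} give $\|u(t)\|_{H^n}\le C\|u(0)\|_{H^n}$, where $C$ depends only on $n$ and a bound for $\|u(0)\|_{L^2}$, and $C=1$ for $n=0$. So \eqref{eq:Hn} holds with the phase of $\phi$.

Otherwise put $q=p_0+\bk x+\bw t$, and construct $p,r$ from the trial phase $q(\cdot,0)$ as above. Here $\cE=\|w_0\|_{L^2}^2$. By \eqref{eq:px},
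\[
\partial_x^nr=\partial_x^nw+(\partial_\bk^n\Phi)(q)-(\partial_\bk^n\Phi)(p)+\mathcal G_n,
\]
where $\mathcal G_n\in\cI$ has weight at most $n$. The $L^2$ norm of $\mathcal G_n$ is bounded by a polynomial in $\|r\|_{H^{n-1}}$ without constant term. By induction,
\begin{equation}\label{eq:r-w}
\|r\|_{H^n}\le C\big(\|w\|_{H^n}+\|\mathsf d(p,q)\|_{L^2}\big),
\end{equation}
where for $n\ge1$ the constant depends on an upper bound for the bracket. With \eqref{eq:initial}, this gives $\|r(0)\|_{H^n}\le C_n\|w_0\|_{H^n}$.

The angles $\theta_j$ and $\Theta(q;\kappa_j)$ solve the same differential equation in $t$, with the potentials $u$ and $\phi$ respectively. On a compact time interval, Gronwall's inequality gives
\[
\mathsf d(p,q)(x,t)\le C\,\mathsf d(p,q)(x,0)+C\Big|\int_0^t\big(|w|+|w_x|+|w_{xx}|\big)(x,t')\,\dd t'\Big| ,
\]
with a constant depending on $u$ and the interval. By \eqref{eq:r-w}, $r(t)$ lies in every $H^n(\X)$, locally uniformly in $t$. Since $\varrho_n,\cF_n\in\cI^2$, the integrals $\int_\X\varrho_n$ are finite and constant in time.

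In particular, $\|r(t)\|_{L^2}$ is constant. For $n\ge1$, Proposition \ref{prop:densities}, formula \eqref{eq:classical} and Lemma \ref{lem:GN} in Appendix \ref{app:GN} give
\[
\Big|\int_\X\varrho_n\,\dd x-\|\partial_x^nr\|_{L^2}^2\Big|\le\frac12\|\partial_x^nr\|_{L^2}^2+C_n\|r\|_{L^2}^2 .
\]
Hence $\|r(t)\|_{H^n}\le C_n\|r(0)\|_{H^n}\le C_n\|w_0\|_{H^n}$. By \eqref{eq:px}, the same bound holds for $\|p_x-\bk\|_{H^n}$. This proves \eqref{eq:Hn}.

The case $n=2$ bounds $\|u(t)\|_{W^{1,\infty}}$ in terms of $\|w_0\|_{H^2}$. By \eqref{eq:energy}, the solution is global and $\|w(t)\|_{H^m}\le\ee^{C|t|}\|w_0\|_{H^m}$. For general $w_0\in H^m$, we approximate by smooth data and use this bound together with continuous dependence. The estimate \eqref{eq:Hn} passes to the limit because $\cD_n$ is Lipschitz under $H^n$ perturbations.
\end{proof}

\section{Orbital stability analysis of elliptic function solutions}\label{sec:orbital}

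Let $u_1>u_2>u_3>u_4$ be the roots in \eqref{eq:profile}. Their sum is zero. Put
\[
\eta_1=\tfrac12(u_1+u_4),\qquad\eta_2=\tfrac12(u_1+u_3),\qquad\eta_3=\tfrac12(u_1+u_2),
\]
so that $|\eta_1|<\eta_2<\eta_3$. In these parameters, the known formulas for the speed and the period \cite{ChenP,CuiP} become
\begin{equation}\label{eq:period}
\nu=2(\eta_1^2+\eta_2^2+\eta_3^2),\qquad
\ell_1=2\int_0^{\pi/2}\frac{\dd\varphi}{\sqrt{\eta_3^2-\eta_1^2\cos^2\varphi-\eta_2^2\sin^2\varphi}} .
\end{equation}
In the frame moving with the wave, the linearized operator is $\mathcal{JL}=\partial_x(-\partial_x^2+\nu-6\phi^2)$. It satisfies $\mathcal{JL}\phi'=0$.

\begin{lemma}\label{lem:Jordan}
There are smooth $\ell_1$-periodic functions $\zeta_0,\zeta_1$ with $\mathcal{JL}\zeta_0=\phi'$ and $\mathcal{JL}(x\phi'+\zeta_1)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:period}, $\partial_{\eta_2}\nu$, $\partial_{\eta_3}\nu$ and $\partial_{\eta_2}\ell_1$ are positive, while $\partial_{\eta_3}\ell_1$ is negative. So $(\nu,\ell_1)$ are local coordinates at fixed $\eta_1$. Normalize the profiles to have a maximum at $x=0$. Differentiating $\partial_x(-\phi''+\nu\phi-2\phi^3)=0$ gives $\mathcal{JL}\,\partial_\nu\phi=-\phi'$ and $\mathcal{JL}\,\partial_{\ell_1}\phi=0$. The functions $\zeta_0=-\partial_\nu\phi$ and $\zeta_1=-\ell_1\partial_{\ell_1}\phi-x\phi'$ are periodic, as one sees by differentiating $\phi(x+\ell_1)=\phi(x)$.
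\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbital}]
\emph{Identification.} For the traveling wave, the matrix
\[
\bL=-\tfrac14(\bV+\nu\bU)=\Big(\kappa^3+\frac{2\phi^2-\nu}4\kappa\Big)\sigma_3+\frac{\phi'}2\kappa\,\sigma_1+\Big(\phi\kappa^2+\frac{\mu_1}4\Big)\bJ
\]
satisfies $\bL_x=[\bU,\bL]$. By \eqref{eq:profile},
\[
\langle\bL,\bL\rangle=\kappa^6-\frac\nu2\kappa^4+\frac{\nu^2+4\mu_0}{16}\kappa^2-\frac{\mu_1^2}{16}=\prod_{i=1}^3(\kappa^2-\eta_i^2),
\]
which is Euler's resolvent of the quartic. If $\eta_1\ne0$, then $\bL\in\mathcal M$ with $N=3$. If $\eta_1=0$, then $\mu_1=0$ and $\bL/\kappa\in\mathcal M$ with $N=2$. In both cases $g=1$, $\ell_1\bk\in\Lambda$, and the profiles $\Phi(p_0+\bk x)$ are exactly the translates of $\phi$.

\emph{Upper bounds.} On $\T_{P\ell_1}$, inequality \eqref{eq:window} gives $\cD\le\dist_0\le CP\cD$. So $B_P\le CP$ by Theorem \ref{thm:L2}(a).

If $\|p_x-\bk\|_{H^n}$ is bounded and $i\le n$, then $\partial_x^i\Phi(p)-(\partial_\bk^i\Phi)(p)$ has $L^2$ norm at most $C\|p_x-\bk\|_{H^n}$. The argument for \eqref{eq:window}, applied to $\partial_\bk^i\Phi$, then gives $\dist_n\le CP\cD_n$ whenever $\cD_n$ is bounded. The last claim of the theorem follows from Theorem \ref{thm:Hn}, applied to the nearest translate of $\phi$.

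\emph{Lower bound.} Since $B_P\ge1$, we may assume that $P$ is large. Let $\mathcal Q$ be the orthogonal projection of $L^2(\T_{P\ell_1})$ onto the complement of $\phi'$. For smooth $w_0$ and fixed $t$, the solution with data $\phi+\epsilon w_0$ equals $\phi+\epsilon\,\ee^{t\mathcal{JL}}w_0+\mathcal O(\epsilon^2)$ in the moving frame. Also $\dist_0(\phi+\epsilon w)=\epsilon\|\mathcal Qw\|_{L^2}+o(\epsilon)$ as $\epsilon\to0^+$. Hence
\begin{equation}\label{eq:linear}
\|\mathcal Q\,\ee^{t\mathcal{JL}}w_0\|_{L^2}\le B_P\|w_0\|_{L^2},\qquad t\in\R .
\end{equation}
This inequality extends to complex $w_0$.

Let $\xi=2\pi/(P\ell_1)$, and consider
\[
W(x,t)=\ee^{\ii\xi x}\big(\zeta_0+t(\phi'+\ii\xi\zeta_1)\big).
\]
For $P\ge2$ this function is orthogonal to every $\ell_1$-periodic function, so $\mathcal QW=W$. On smooth periodic functions, $\ee^{-\ii\xi x}\mathcal{JL}\,\ee^{\ii\xi x}=\mathcal{JL}+\ii\xi[\mathcal{JL},x]+\mathcal O(\xi^2)$. By Lemma \ref{lem:Jordan},
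\[
|W_t-\mathcal{JL}W|\le C(\xi+\xi^2t),\qquad t\ge0 .
\]
Duhamel's formula and \eqref{eq:linear} give $\|W(1/\xi)\|_{L^2}\le CB_P\sqrt P$. Directly from its definition, $\|W(1/\xi)\|_{L^2}\ge\sqrt P\,\big(\xi^{-1}\|\phi'\|_{L^2(0,\ell_1)}-C\big)$. Thus $B_P\ge C^{-1}P$.
\end{proof}

\begin{remark}\label{rem:cn}
The lower bound uses only arbitrarily small smooth perturbations. So the factor $P$ is not caused by large data, and a period-independent estimate requires a phase that varies with $x$.

The derivations of \eqref{eq:window} and \eqref{eq:linear} apply to any periodic traveling wave, with $\cT$ replaced by its circle of translates. The $\cn$-type solutions are spectrally unstable for all large $P$ \cite{BJK,LS1}. For these $P$, inequality \eqref{eq:linear} forces $B_P=\infty$. The estimate in Theorem \ref{thm:L2}(a) is therefore false for them.
\end{remark}

\appendix

\section{The commuting flows on the isospectral set}\label{app:flows}

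\begin{proof}[Proof of Proposition \ref{prop:flows}]
For $n\ge1$ let $\bL_n=\kappa^{2n-1-N}\bL$, and let $\bA_n=(\bL_n)_+$ be its polynomial part. Put $X_n\bL=[\bA_n,\bL]=-[\bL_n-\bA_n,\bL]$. This polynomial has degree at most $N-1$ and the parities of $\bL$, so it lies in $\mathcal V$. It is orthogonal to $\bL$. Hence $X_n$ is a vector field on $\mathcal M$.

The polynomial part of $[\bL_m-\bA_m,\bL_n-\bA_n]$ vanishes, and $[\bL_m,\bL_n]=0$. Therefore
\begin{equation}\label{eq:zc}
X_m\bA_n-X_n\bA_m=\big([\bA_m,\bL_n]-[\bA_n,\bL_m]\big)_+=[\bA_m,\bA_n].
\end{equation}
By the Jacobi identity, the fields $X_n$ commute.

Suppose that $\bA=\sum_{n\le g}t_n\bA_n$ commutes with $\bL$. The roots of $R$ are simple, so $\bL(\kappa)\ne0$ for all $\kappa\in\mathbb C$. Hence $\bA$ is a polynomial multiple of $\bL$. Its degree is at most $2g-1<N$, so $\bA=0$ and all $t_n$ vanish. Thus $X_1,\dots,X_g$ are commuting and pointwise independent fields on the compact connected $g$-manifold $\cT$. Their flows identify $\cT$ with $\R^g/\Lambda$. Every $X_n$ commutes with them and is therefore constant.

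Let $\Sigma=\sum_ie_i^2$, $\bk=X_1$ and $\bw=-4X_2-2\Sigma X_1$. We have $\bA_1=\kappa\sigma_3+\Phi\bJ=\bU$, and so
\[
X_1a=2\Phi b,\qquad X_1b=2(\kappa c-\Phi a),\qquad X_1c=2\kappa b .
\]
It follows that $X_1\Phi=2b_2$ and $X_1^2\Phi=4(c_3-\Phi a_2)$, with $c_3=0$ when $N=2$. The constraint in \eqref{eq:abc} gives $2a_2=\Phi^2-\Sigma$. Substituting these relations into
\[
\bA_2=(\kappa^3+a_2\kappa)\sigma_3+b_2\kappa\sigma_1+(\Phi\kappa^2+c_3)\bJ
\]
shows that $-4\bA_2-2\Sigma\bA_1=\bV$. Finally, \eqref{eq:zc} becomes $\bU_t-\bV_x+[\bU,\bV]=0$, which is \eqref{eq:mKdV}.
\end{proof}

\section{An interpolation estimate}\label{app:GN}

\begin{lemma}\label{lem:GN}
Let $n\ge1$, and let $\X=\R$ or $\X=\T_\ell$ with $\ell\ge\ell_0$. Let $r\in H^\infty(\X)$ with $\|r\|_{L^2}\le A$, and let $p$ satisfy \eqref{eq:px}. Let $\mathcal G\in\mathcal R$ be a monomial of degree $d$. Assume that either $d=2$ and the weight is at most $2n+1$, or $d\ge3$ and the weight is at most $2n+2$. Then for every $\epsilon>0$,
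\[
\Big|\int_\X\mathcal G\,\dd x\Big|\le\epsilon\|\partial_x^nr\|_{L^2}^2+C_{\epsilon,A}\|r\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The total number $M$ of derivatives in $\mathcal G$ is its weight minus $d$, so $M\le2n-1$. Integration by parts neither raises the weight nor lowers the degree. We may therefore assume that one factor has order at most $n$ and all the others have order at most $n-1$.

Put the two factors of highest order in $L^2$ and the rest in $L^\infty$. The Gagliardo-Nirenberg inequalities give
\[
\Big|\int_\X\mathcal G\,\dd x\Big|\le C\|r\|_{H^n}^{\sigma}\|r\|_{L^2}^{d-\sigma}\le CA^{d-2}\|r\|_{H^n}^\sigma\|r\|_{L^2}^{2-\sigma},\qquad \sigma=\frac{M+d/2-1}{n}.
\]
In both cases $\sigma<2$, and Young's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell, and H.~Segur, \emph{The inverse scattering transform-Fourier analysis for nonlinear problems}, Stud. Appl. Math., 53 (1974), pp.~249--315.

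\bibitem{AMV} M.~A. Alejo, C.~Mu\~noz, and L.~Vega, \emph{The Gardner equation and the $L^2$-stability of the $N$-soliton solution of the Korteweg-de Vries equation}, Trans. Amer. Math. Soc., 365 (2013), pp.~195--212.

\bibitem{Angulo} J.~Angulo Pava, \emph{Nonlinear stability of periodic traveling wave solutions to the Schr\"odinger and the modified Korteweg-de Vries equations}, J. Differential Equations, 235 (2007), pp.~1--30.

\bibitem{BBEIM} E.~D. Belokolos, A.~I. Bobenko, V.~Z. Enol'skii, A.~R. Its, and V.~B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{Bog} E.~B. Bogomolny, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys., 24 (1976), pp.~449--454.

\bibitem{BJK} J.~C. Bronski, M.~A. Johnson, and T.~Kapitula, \emph{An index theorem for the stability of periodic travelling waves of Korteweg-de Vries type}, Proc. Roy. Soc. Edinburgh Sect. A, 141 (2011), pp.~1141--1173.

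\bibitem{BdR} E.~Bukieda and B.~de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg-de Vries equation under localized perturbations}, arXiv:2607.08401 (2026).

\bibitem{ChenP} J.~Chen and D.~E. Pelinovsky, \emph{Periodic travelling waves of the modified KdV equation and rogue waves on the periodic background}, J. Nonlinear Sci., 29 (2019), pp.~2797--2843.

\bibitem{CuiP} S.~Cui and D.~E. Pelinovsky, \emph{Instability bands for periodic traveling waves in the modified Korteweg-de Vries equation}, arXiv:2501.15621 (2025).

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math., 171 (2010), pp.~1931--2010.

\bibitem{DK} B.~Deconinck and T.~Kapitula, \emph{The orbital stability of the cnoidal waves of the Korteweg-de Vries equation}, Phys. Lett. A, 374 (2010), pp.~4018--4022.

\bibitem{DN} B.~Deconinck and M.~Nivala, \emph{The stability analysis of the periodic traveling wave solutions of the mKdV equation}, Stud. Appl. Math., 126 (2011), pp.~17--48.

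\bibitem{Forlano} J.~Forlano, \emph{A remark on the well-posedness of the modified KdV equation in $L^2$}, arXiv:2205.13110 (2022).

\bibitem{JNRZ} M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun, \emph{Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations}, Invent. Math., 197 (2014), pp.~115--213.

\bibitem{Kato} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan, 5 (1950), pp.~435--439.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an, and X.~Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal., 28 (2018), pp.~1062--1090.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J., 167 (2018), pp.~3207--3313.

\bibitem{LS1} L.~Ling and X.~Sun, \emph{Stability of elliptic function solutions for the focusing modified KdV equation}, Adv. Math., 435 (2023), 109356; arXiv:2109.05454.

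\bibitem{LS2} L.~Ling and X.~Sun, \emph{Focusing mKdV equation: Two-phase solutions and their stability analysis}, arXiv:2510.12073 (2025).

\bibitem{MV} F.~Merle and L.~Vega, \emph{$L^2$ stability of solitons for KdV equation}, Int. Math. Res. Not., (2003), pp.~735--753.

\bibitem{MP} T.~Mizumachi and D.~Pelinovsky, \emph{B\"acklund transformation and $L^2$-stability of NLS solitons}, Int. Math. Res. Not., (2012), pp.~2034--2067.

\bibitem{ND} M.~Nivala and B.~Deconinck, \emph{Periodic finite-genus solutions of the KdV equation are orbitally stable}, Phys. D, 239 (2010), pp.~1147--1158.

\bibitem{Palacios} J.~M. Palacios, \emph{Local well-posedness for the gKdV equation on the background of a bounded function}, arXiv:2104.15126 (2021).

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Rodrigues} L.~M. Rodrigues, \emph{Linear asymptotic stability and modulation behavior near periodic waves of the Korteweg-de Vries equation}, J. Funct. Anal., 274 (2018), pp.~2553--2605.

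\bibitem{WSK} M.~Wadati, H.~Sanuki, and K.~Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys., 53 (1975), pp.~419--436.

\end{thebibliography}

\end{document}
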